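\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{clm}{Claim}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\dist}{dist}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cA}{\mathcal{A}}
\setlist{itemsep=0pt,topsep=3pt}

\title{Optimal Treewidth in Product Structure Theorems\\ for $k$-Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dujmovi\'c, Morin and Wood showed that every $k$-planar graph is a subgraph of
a strong product $H\boxtimes P\boxtimes K_\ell$, where $P$ is a path, $H$ has
treewidth $O(k^3)$ and $\ell=O(k^2)$. They asked whether constant treewidth,
perhaps $3$, is achievable. The best constant known so far is $15\,288\,899$.
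We obtain treewidth $3$, which is optimal, while keeping $\ell=O(k^2)$. We also
show that with $\ell=1$ the treewidth can be reduced from $O(k^5)$ to $O(k)$,
which is again optimal. The natural common strengthening, constant treewidth
with $\ell=O(k)$, is false: for each fixed $t\ge3$, the least $\ell$ that
permits treewidth $t$ lies between $k^{1+1/(t-1)-o(1)}$ and
$O(k^{1+1/(t-2)})$. The upper bounds extend to all surfaces, and the first two
extend to shortcut systems on surfaces. As a consequence, $k$-planar graphs have
queue-number and non-repetitive chromatic number $O(k^2)$.
\end{abstract}

\section{Introduction}

Product structure theory grew out of the following theorem of Dujmovi\'c,
Joret, Micek, Morin, Ueckerdt and Wood. Throughout, $P$ denotes a path,
$\tw$ denotes treewidth, and \emph{contained in} means isomorphic to a subgraph
of.\footnote{Graphs are finite and simple. The \emph{strong product}
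$A\boxtimes B$ has vertex set $V(A)\times V(B)$, and two distinct pairs are
adjacent when they are equal or adjacent in each coordinate. We write $N_G(X)$
for the set of vertices outside $X$ with a neighbour in $X$, and
$N_G[X]:=X\cup N_G(X)$. Paths, trees and components are often identified with
their vertex sets. Constants hidden by $O(\cdot)$ are absolute.}

\begin{thm}[\cite{DJMMUW}]\label{planar}
Every planar graph is contained in $H\boxtimes P\boxtimes K_3$ with
$\tw(H)\le3$. There is no $\ell$ for which every planar graph is contained in
$H\boxtimes P\boxtimes K_\ell$ with $\tw(H)\le2$.
\end{thm}

Bounds deduced from a containment in $H\boxtimes P\boxtimes K_\ell$ are
typically linear in $\ell$ and exponential in $\tw(H)$, so the treewidth is the
first thing to minimise. This paper does so for graphs drawn with few crossings
per edge.

\subsection{$k$-Planar Graphs}

For integers $g\ge0$ and $k\ge1$, a graph is \emph{$(g,k)$-planar} if it can be
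drawn on a surface of Euler genus at most $g$ with at most $k$ crossings on each
edge and no three edges crossing at one point. When $g=0$ it is
\emph{$k$-planar}.

Dujmovi\'c, Morin and Wood~\cite{DMW} proved that every $k$-planar graph is
contained in $H\boxtimes P\boxtimes K_{18k^2+48k+30}$ with
$\tw(H)\le\binom{k+4}{3}-1$. They asked whether $\tw(H)$ can be bounded by a
constant if the complete factor may depend on $k$, and suggested that the
constant might be $3$. Treewidth $3$ was known for $k=1$ \cite{DMW,BDHK,DHHW}
and for optimal $2$-planar graphs \cite{BDHK}. For general $k$, Distel,
Hickingbotham, Seweryn and Wood~\cite{DHSW} obtained the constant
$15\,288\,899$, and $963\,922\,179$ on other surfaces, with a complete factor
that grows rapidly with $k$. We show that $3$ is the right constant, at no
asymptotic cost in the complete factor.

\begin{thm}\label{three}
Every $(g,k)$-planar graph is contained in $H\boxtimes P\boxtimes K_\ell$ with
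$\tw(H)\le3$ and $\ell=O(k^2+gk)$.
\end{thm}

One can instead forbid the complete factor. The \emph{row treewidth} of $G$ is
the least treewidth of a graph $H$ such that $G$ is contained in some
$H\boxtimes P$. For $k$-planar graphs the best previous bound was $O(k^5)$
\cite{DMW,HW}.

\begin{thm}\label{row}
Every $(g,k)$-planar graph is contained in $H\boxtimes P$ with
$\tw(H)=O((g+1)k)$.
\end{thm}

This is tight in both $g$ and $k$. Indeed, a subgraph of $H\boxtimes P$ has
layered treewidth at most $\tw(H)+1$, and Dujmovi\'c, Eppstein and
Wood~\cite{DEW} constructed $(g,k)$-planar graphs of layered treewidth
$\Omega((g+1)k)$.

The two theorems suggest that treewidth $3$ and $\ell=O(k)$ might be achievable
together for $k$-planar graphs. Allowing larger treewidth does bring $\ell$
close to linear.

\begin{thm}\label{tradeoff}
For every integer $t\ge3$, every $(g,k)$-planar graph is contained in
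$H\boxtimes P\boxtimes K_\ell$ with $\tw(H)\le t$ and
$\ell=O(k^{1+1/(t-2)}+gk)$.
\end{thm}

However, no constant treewidth permits $\ell=O(k)$. Let $\ell_t(k)$ be the least
$\ell$ such that every $k$-planar graph is contained in some
$H\boxtimes P\boxtimes K_\ell$ with $\tw(H)\le t$.

\begin{thm}\label{lower}
For every fixed $t\ge3$, we have $\ell_t(k)\ge k^{1+1/(t-1)-o(1)}$ as
$k\to\infty$.
\end{thm}

Thus, for each $\varepsilon\in(0,1)$, the least $t$ with
$\ell_t(k)=O(k^{1+\varepsilon})$ is either $\lceil1/\varepsilon\rceil+1$ or
$\lceil1/\varepsilon\rceil+2$. We do not determine the exact exponent for any
fixed $t$.

\subsection{Shortcut Systems}

Theorems~\ref{three} and~\ref{row} hold in a wider setting introduced in
\cite{DMW}. For integers $k,d\ge1$, a \emph{$(k,d)$-shortcut system} for a graph
$G_0$ is a set $\cS$ of paths in $G_0$, called \emph{shortcuts}, each of length
between $1$ and $k$, such that no vertex is internal to more than $d$ of them.
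The graph $G_0^{\cS}$ arises from $G_0$ by making the ends of each shortcut
adjacent.

\begin{thm}\label{shortcut}
Let $\cS$ be a $(k,d)$-shortcut system for a graph $G_0$ of Euler genus at most
$g$. Then $G_0^{\cS}$ is contained in:
\begin{enumerate}[label=(\alph*)]
\item $H\boxtimes P$ with $\tw(H)=O((g+1)dk)$;
\item $H\boxtimes P\boxtimes K_\ell$ with $\tw(H)\le3$ and
$\ell=O(d^3k^2+gdk)$.
\end{enumerate}
\end{thm}

The shortcut theorem of \cite{DMW} applies to any $G_0$ that has a product
structure, and works by modifying that structure. Ours uses the embedding of
$G_0$ to build a new structure adapted to the shortcuts.

\subsection{Overview and Outline}

Table~\ref{summary} compares the old and new bounds.

\begin{table}[ht]
\centering
\begin{tabular}{ccl}
\hline
$\tw(H)$ & $\ell$ & Reference\\
\hline
$\binom{k+4}{3}-1$ & $O(k^2)$ & \cite{DMW}\\
$O(k^5)$ & $1$ & \cite{DMW,HW}\\
$15\,288\,899$ & a function of $k$ & \cite{DHSW}\\
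$3$ & $O(k^2)$ & Theorem~\ref{three}\\
$O(k)$ & $1$ & Theorem~\ref{row}\\
$t\ge3$ & $O(k^{1+1/(t-2)})$ & Theorem~\ref{tradeoff}\\
$3+\lceil\log_2k\rceil$ & $O(k)$ & Theorem~\ref{tradeoff}\\
\hline
\end{tabular}
\caption{Containments of $k$-planar graphs in $H\boxtimes P\boxtimes K_\ell$.}
\label{summary}
\end{table}

Like the tripod decomposition of \cite{DJMMUW}, which builds on \cite{PS}, our
construction repeatedly cuts along paths of a breadth-first search (BFS) tree.
As in \cite{DEW}, a cut in $G_0$ becomes a cut in $G_0^{\cS}$ once we add the
ends of the shortcuts through it. As in \cite{UTW,ISW}, one part may consist of
many cuts, chosen so that each remaining component sees few old parts.

The additional idea is that a cut leaves the BFS tree as soon as it comes near
the earlier structure, and then heads straight for it. Conflicts between new and
old parts are thereby confined to $O(dk)$ vertices per component, and later
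steps separate these vertices individually. Buffers around shortest paths have
been used for other purposes, for example in \cite{CCLMST}. A different route to
treewidth $3$, for bounded-degree graphs excluding a minor, recently appeared in
\cite{DHMW}.

Section~\ref{upper} proves all the upper bounds. Section~\ref{lowersec} proves
Theorem~\ref{lower}. Section~\ref{apps} gives consequences for other graph
classes and parameters.

\section{Shortcut Systems and $k$-Planar Graphs}\label{upper}

\subsection{Layered Partitions}

A \emph{layering} of $G$ is a partition of $V(G)$ into possibly empty sets
$L_0,L_1,\dots$ such that each edge lies within one layer or joins consecutive
layers. An \emph{$H$-partition} of $G$ is a partition of $V(G)$ into
\emph{parts} indexed by $V(H)$, such that distinct parts joined by an edge of $G$
are adjacent in $H$. We identify parts with their indices. The partition has
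\emph{layered width} at most $\ell$ if, for some layering, each part has at most
$\ell$ vertices in each layer. We use the next lemma without further mention.

\begin{lem}[\cite{DJMMUW}]
A graph is contained in $H\boxtimes P\boxtimes K_\ell$ for some path $P$ exactly
when it has an $H$-partition of layered width at most $\ell$.
\end{lem}

We build $H$ one vertex at a time. If each new vertex is joined to a clique of
at most $t$ earlier vertices, then $\tw(H)\le t$.

\subsection{Cutting Along a Forest}

In this subsection and the next two, $G_0$ is a connected graph of Euler genus
at most $g$. A \emph{leg} of a rooted forest is the path from a vertex to the
root of its tree. The following lemma is a weighted form of a standard
decomposition of Voronoi diagrams; compare Marx and Pilipczuk~\cite{MP}.

\begin{lem}\label{forest}
Let $\Phi$ be a spanning forest of $G_0$ consisting of $n$ rooted trees. Let
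$u\in V(G_0)$, let $q\ge1$ be an integer, and let $\omega$ be a non-negative
weighting of $V(G_0)$ with total weight $\|\omega\|$. Then there is a set $\cQ$
of at most $12(n+g)+6q$ legs, whose union $Y$ contains $u$, such that for every
component $D$ of $G_0-Y$:
\begin{enumerate}[label=(\alph*)]
\item $N_{G_0}[D]$ meets at most two trees of $\Phi$;
\item $N_{G_0}(D)$ is covered by at most four legs in $\cQ$;
\item $\omega(D)\le\|\omega\|/q$.
\end{enumerate}
\end{lem}

\begin{proof}
Add vertices and edges to $G_0$ to obtain a triangulation of a surface of Euler
genus at most $g$. Give the new vertices weight $0$, and extend $\Phi$ to them by
repeatedly adding a leaf. Every leg of the extension meets $G_0$ in a leg of
$\Phi$, so the lemma for the triangulation implies the lemma for $G_0$. We may
therefore assume that $G_0$ is a triangulation.

Let $\Gamma$ be the graph on the faces of $G_0$ whose edges are the duals of the
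edges outside $\Phi$. A forest does not separate a surface, so $\Gamma$ is
connected. Let $\Gamma_0$ be a rooted spanning tree of $\Gamma$. By Euler's
formula, at most $n+g-1$ edges of $\Gamma$ are not in $\Gamma_0$. Move the weight
of each vertex to one incident face. Mark the following faces:
\begin{itemize}
\item one face incident with $u$;
\item both ends of every edge in $E(\Gamma)\setminus E(\Gamma_0)$;
\item at most $q$ faces whose deletion from $\Gamma_0$ leaves only components of
weight at most $\|\omega\|/q$.
\end{itemize}
For the last item, repeatedly mark a lowest face whose remaining subtree has
weight greater than $\|\omega\|/q$, and discard that subtree. Now close the set
of marked faces under lowest common ancestors in $\Gamma_0$. This at most
doubles its size, so at most $4(n+g)+2q$ faces are marked. Let $\cQ$ consist of
the legs starting at vertices of marked faces.

Consider a component $\Lambda$ of $\Gamma$ minus the marked faces. It is a
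subtree of $\Gamma_0$, and every edge of $\Gamma$ leaving it is in $\Gamma_0$. At
most one such edge goes up. At most one goes down, since otherwise $\Lambda$
would contain the lowest common ancestor of two marked faces. Let $E_\Lambda$ be
the set of at most two edges of $G_0$ dual to these edges. Their ends lie on
marked faces. Let $B_\Lambda\subseteq Y$ be the union of the at most four legs
starting at these ends. We claim:
\begin{equation}\label{boundary}
\text{a vertex incident with faces both in and outside $\Lambda$ lies in
$B_\Lambda$.}
\end{equation}
Such a vertex belongs to the subgraph $\partial$ formed by the edges incident
with exactly one face of $\Lambda$. All degrees in $\partial$ are even, and
$\partial-E_\Lambda$ is a subforest of $\Phi$. Hence every vertex of degree at
most $1$ in this subforest is an end of an edge of $E_\Lambda$. Every vertex of
$\partial$ therefore lies on a path of $\Phi$ between two (possibly equal) such
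ends. That path lies in $B_\Lambda$, proving \eqref{boundary}.

Let $D$ be a component of $G_0-Y$. A vertex of $D$ lies on no marked face, so by
\eqref{boundary} all its faces belong to a single component $\Lambda$. Adjacent
vertices share a face, so $\Lambda$ is the same for all vertices of $D$. This
proves (c), and shows that every vertex of $N_{G_0}[D]$ lies on a face of
$\Lambda$.

Glue disjoint copies of the triangles of $\Lambda$ along the edges dual to those
of the tree $\Lambda$. The result is a polygon with all its vertices on the
boundary. The boundary gives a closed walk in $G_0$ that visits every vertex of
every face of $\Lambda$. This walk uses each edge of $E_\Lambda$ once and
otherwise uses only edges of $\Phi$. So it visits at most two trees of $\Phi$,
proving (a).

Finally, let $v\in N_{G_0}(D)$. Then $v$ lies on a leg $v_0,v_1,\dots$ with $v_0$
on a marked face. Let $v_i$ be the first vertex of this leg that lies on a face
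of $\Lambda$; it occurs no later than $v$. It also lies on a face outside
$\Lambda$, namely a marked face if $i=0$, and a face containing $v_{i-1}v_i$
otherwise. Thus $v_i\in B_\Lambda$ by \eqref{boundary}. Since $B_\Lambda$ is
closed under taking parents, $v\in B_\Lambda$. This proves (b).
\end{proof}

Fix a BFS spanning tree $T$ of $G_0$, with root $o$. A path is \emph{vertical}
if it is a subpath of a leg of $T$. Paths may be empty.

We apply Lemma~\ref{forest} to the following forests. Let $\cZ$ be a set of
disjoint trees in $G_0$, and let $\rho\ge1$ be an integer. A vertex is
\emph{far} if its distance from $\bigcup\cZ$ exceeds $\rho$. (If
$\cZ=\emptyset$, all vertices are far.) Start with the trees of $\cZ$, rooted
arbitrarily. Give each vertex at distance $i\in\{1,\dots,\rho\}$ from
$\bigcup\cZ$ a parent among its neighbours at distance $i-1$. Give each far
vertex its parent in $T$, except that $o$ becomes a root if it is far. Call the
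result $\Phi(\cZ,\rho)$.

A vertex that is not far never has a far parent. So $\Phi(\cZ,\rho)$ is a rooted
spanning forest with at most $|\cZ|+1$ trees, and distinct members of $\cZ$ lie
in distinct trees. Each leg consists of three consecutive, possibly empty,
paths:
\begin{itemize}
\item its \emph{far segment}, a vertical path of far vertices;
\item its \emph{link}, which has at most $\rho$ vertices and avoids
$\bigcup\cZ$;
\item its \emph{final segment}, a path in a member of $\cZ$.
\end{itemize}

\subsection{Row Treewidth}\label{rowsec}

Say that a graph $G$ is \emph{routed in $G_0$} by a $(k,d)$-shortcut system
$\cS$ if $V(G)\subseteq V(G_0)$ and $\cS$ consists of one $vw$-path for each edge
$vw\in E(G)$. The graph in Theorem~\ref{shortcut} is of this form: take the edges
of $G_0$ as shortcuts of length $1$, keep one shortcut per pair of ends, and then
add edges to the host graph to make it connected. In this subsection and the
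next, $G$ is routed in $G_0$ by a $(k,d)$-shortcut system, and
\[\kappa:=(2d+1)k.\]
A path of $G_0$ is \emph{short} if it has at most $k$ vertices. We always use the
layering of $G$ given by
\[L_i:=\{v\in V(G): ik\le\dist_{G_0}(o,v)<(i+1)k\}.\]

For $v\in V(G)$, let $R(v)$ consist of $v$ and the internal vertices of all
shortcuts with end $v$. For $U\subseteq V(G)$ and $X\subseteq V(G_0)$, put
\[R(U):=\bigcup_{v\in U}R(v),\qquad
X^+:=\{v\in V(G):R(v)\cap X\ne\emptyset\}.\]
These sets have the following properties.
\begin{enumerate}[label=(R\arabic*)]
\item $R(v)$ is connected in $G_0$ and lies within distance $k-1$ of $v$. If
$vw\in E(G)$ then $w\in N_{G_0}[R(v)]$. Hence
$N_G(U)\subseteq N_{G_0}[R(U)]$, and $R(U)$ is connected whenever $G[U]$ is.
\item $|X^+|\le(2d+1)|X|$.
\item If $Q$ is short, then $|Q^+|\le\kappa$ and $Q^+$ meets at most four layers.
If $Q$ is vertical, then $|Q^+\cap L_i|\le3\kappa$ for each $i$.
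\end{enumerate}
The first two are immediate. For (R3), if $Q$ is short then any two vertices of
$Q^+$ are at distance at most $3(k-1)$ in $G_0$. If $Q$ is vertical then at most
$3k$ of its vertices are within distance $k-1$ of $L_i$.

The next lemma is a product structure theorem for $G_0$ in which the long pieces
of different parts stay far apart.

\begin{lem}\label{separated}
Let $\rho\ge1$ and $p:=12g+90$. Then $G_0$ has an $H$-partition
$(Y_x:x\in V(H))$ with $\tw(H)\le3$, and there are sets $A_x\subseteq Y_x$, such
that:
\begin{enumerate}[label=(\roman*)]
\item $A_x$ is covered by $p$ vertical paths, and
$|Y_x\setminus A_x|\le p\rho$;
\item $\dist_{G_0}(A_x,A_y)>\rho$ whenever $x\ne y$.
\end{enumerate}
\end{lem}

\begin{proof}
We create the parts one at a time. For each component $D$ of the subgraph induced
by the vertices not yet in a part, we maintain a set $\cZ_D$ of at most six
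disjoint trees that cover $N_{G_0}(D)$. Each tree lies within a part, and these
parts form a clique of size at most $3$ in $H$. Initially $D=V(G_0)$ and
$\cZ_D=\emptyset$.

Given $D$, apply Lemma~\ref{forest} to $\Phi:=\Phi(\cZ_D,\rho)$ with any
$u\in D$, $q=1$ and $\omega=0$. This gives at most $p$ legs, with union $Y$.
Create the non-empty part $Y_x:=Y\cap D$ and join it to the clique associated
with $D$. Let $A_x$ be the set of far vertices in $Y_x$. Final segments avoid
$D$, so (i) holds. The set $A_x$ is at distance greater than $\rho$ from
$N_{G_0}(D)$, and hence from all earlier parts. This gives (ii).

Let $D'$ be a component of $G_0[D\setminus Y]$, and let $D^*$ be the component of
$G_0-Y$ containing it. Then
\[N_{G_0}(D')\subseteq\bigl(N_{G_0}(D)\cap N_{G_0}[D^*]\bigr)\cup
\bigl(D\cap N_{G_0}(D^*)\bigr).\]
By Lemma~\ref{forest}(a), at most two trees of $\cZ_D$ cover the first set on the
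right. The portion of a leg before its final segment avoids $N_{G_0}(D)$, so it
is inside $D$ or disjoint from $D$. By Lemma~\ref{forest}(b), the second set is
therefore covered by four paths of $\Phi[Y_x]$, whose union is a forest with at
most four components. These components and the two old trees form a valid set
$\cZ_{D'}$.
\end{proof}

\begin{lem}\label{rowlemma}
$G$ has a $J$-partition of layered width $1$ with $\tw(J)<20(12g+90)\kappa$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{separated} with $\rho=2k$, and take a tree-decomposition of $H$
with bags of size at most $4$. Replacing each $x$ by $Y_x$ gives a
tree-decomposition of $G_0$. By (R1), replacing each $x$ by $Y_x^+$ therefore
gives a tree-decomposition $\mathcal T$ of $G$.

The sets $A_x^+$ are pairwise disjoint by (ii) and (R1). Each has at most
$3p\kappa$ vertices per layer by (R3). Split each $A_x^+$ into at most $3p\kappa$
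parts, each with at most one vertex per layer, and make every remaining vertex of
$G$ a singleton part. Let $J$ be the quotient graph.

Every part is contained in a bag of $\mathcal T$, so the bags that meet a given
part form a subtree. Replacing each bag by the set of parts that it meets thus
gives a tree-decomposition of $J$. By (i) and (R2),
$|Y_x^+\setminus A_x^+|\le2p\kappa$. So $Y_x^+$ meets at most $5p\kappa$ parts,
and each bag meets at most $20p\kappa$.
\end{proof}

This proves Theorem~\ref{shortcut}(a).

\subsection{Constant Treewidth}

To keep the treewidth constant we must track the neighbours in $G$ of a
component. We cover them by trees of $G_0$ that are cheap to cut along. For
$U\subseteq V(G)$, a \emph{$U$-anchor} is a tree $Z$ in $G_0$ such that:
\begin{itemize}
\item $Z$ has maximum degree at most $2d+5$;
\item every path in $Z$ is covered by two short paths and two vertical paths,
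where the vertical paths avoid $R(U)$.
\end{itemize}
Single vertices are $U$-anchors, as are subtrees of $U$-anchors. A $U$-anchor is
also a $U'$-anchor for every $U'\subseteq U$. The next lemma creates one part.

\begin{lem}\label{step}
Let $\emptyset\ne U\subseteq V(G)$, let $\cZ$ be a set of $n$ disjoint
$U$-anchors, and let $q$ and $\omega$ be as in Lemma~\ref{forest}. Then there is
a non-empty set $S\subseteq U$, with at most $72(n+g+q+1)\kappa$ vertices in each
layer, such that every component $U'$ of $G[U\setminus S]$ satisfies the
following.
\begin{enumerate}[label=(\alph*)]
\item At most two members of $\cZ$ meet $N_G(U')$.
\item There is a union $X$ of twelve short paths such that
$(S\cap N_G(U'))\setminus X^+$ is covered by at most four $U'$-anchors, which are
disjoint from each other and from all members of $\cZ$.
\item There is a set $B$, covered by twelve vertical and twelve short paths, such
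that $\omega(N_G(U')\setminus B)\le\|\omega\|/q$.
\end{enumerate}
\end{lem}

\begin{proof}
Apply Lemma~\ref{forest} to $\Phi(\cZ,k)$ with some $u\in U$. This gives at most
$12(n+g+q+1)$ legs, with union $Y$. Put $S:=Y^+\cap U$, so $u\in S$. Each leg is
covered by its far segment, three short paths, and two vertical paths that avoid
$R(U)$. The last two contribute nothing to $S$. By (R3), each leg thus
contributes at most $6\kappa$ vertices to each layer of $S$.

Let $U'$ be a component of $G[U\setminus S]$. The set $R(U')$ is connected and
avoids $Y$, so it lies in a component $D$ of $G_0-Y$. By (R1),
$N_G(U')\subseteq N_{G_0}[D]$. Let $B\subseteq Y$ be the union of at most four
legs covering $N_{G_0}(D)$. Then $N_G(U')\setminus B\subseteq D$, and (a) and (c)
follow from Lemma~\ref{forest}.

For (b), let $A$ be the subforest of $T$ formed by the far segments of these four
legs. Let $X$ be the union of their twelve short paths. Then
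\begin{equation}\label{cover}
B\cap R(U)\subseteq A\cup X.
\end{equation}
For each $s\in(S\cap N_G(U'))\setminus X^+$ we define a path $Q_s$ starting at
$s$. If $s\in Y$, then $Q_s$ is the single vertex $s$. Otherwise $s\in D$, and
some shortcut with end $s$ has an internal vertex in $Y$. Let $Q_s$ follow that
shortcut from $s$ to its first vertex in $Y$. In both cases $Q_s$ has length at
most $k-1$, and its last vertex lies in $N_{G_0}(D)\cap R(s)$. That vertex is not
in $X$, since $s\notin X^+$. By \eqref{cover} it is in $A$.

Let $A^*$ be the union of $A$ and all the paths $Q_s$. Every vertex of $A^*$ is
within distance $k-1$ of $A$ in $A^*$. Since $A$ consists of far vertices, $A^*$
avoids every member of $\cZ$.

Next consider the degree of a vertex $v$ in $A^*$. At most five of its edges lie
in $A$. At most $2d$ lie on shortcuts that have $v$ as an internal vertex. The
only other possible edge is the first edge of $Q_v$, which exists only if
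$v\notin A$. So $A^*$ has maximum degree at most $2d+5$.

Extend $A$ to a spanning forest of $A^*$ by joining each vertex outside $A$ to one
neighbour that is closer to $A$ in $A^*$. This forest has at most four components
and contains every $s$. Each of its paths is covered by two short paths and a path
of $A$. The latter is a union of two vertical paths inside $Y$, and $Y$ avoids
$R(U')$. Hence the components are $U'$-anchors.
\end{proof}

The vertices of $X^+$ are the only ones that Lemma~\ref{step} fails to anchor. For
treewidth $3$ we make each of them a one-vertex anchor at the next step. For
larger treewidth we first spend some steps distributing them among the
components. In the proof below, the weights play no role when $t=3$.

\begin{lem}\label{main}
Let $t\ge3$. If $t>3$, assume that every short path of $G_0$ contains at most two
vertices of $G$. Then $G$ has an $H$-partition with $\tw(H)\le t$ and layered
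width $O\bigl((d\kappa^{1/(t-2)}+g)\kappa\bigr)$.
\end{lem}

\begin{proof}
Put $j:=t-2$, $C:=\max\{2,\kappa^{1/j}\}$ and $W:=2400C^j$. We create the parts one
at a time. For each component $U$ of the subgraph of $G$ induced by the vertices
not yet in a part, we keep a record consisting of:
\begin{itemize}
\item sets $S_1,\dots,S_j$, each a part or empty, and subsets
$F_i\subseteq S_i$;
\item a set $\cZ$ of at most six disjoint $U$-anchors, each labelled with a part
called its \emph{owner}.
\end{itemize}
An anchor need not be contained in its owner. A vertex is \emph{anchored} if it
lies in an anchor owned by its own part. The record satisfies three invariants.
\begin{enumerate}[label=(I\arabic*)]
\item Every vertex of $N_G(U)\setminus(F_1\cup\dots\cup F_j)$ is anchored.
\item The owners and the non-empty sets $S_i$ together form a clique $\mathcal K$
of $H$ with $|\mathcal K|\le t$.
\item Each $F_i$ meets at most $48$ layers, and
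$\sum_{i=1}^jC^{i-1}|F_i|\le W$.
\end{enumerate}
Initially each component of $G$ has a record in which everything is empty. We
process a component $U$ in three steps.

\smallskip
\emph{Step 1: anchor $F_j$.} Take each $v\in F_j$ in turn. If $v$ lies in a current
anchor $Z$, replace $Z$ by the components of $Z-v$, keeping the owner. Then add
the one-vertex anchor $v$, with owner $S_j$. Let $\cZ^*$ be the resulting set of
disjoint $U$-anchors. Every vertex of
$N_G(U)\setminus(F_1\cup\dots\cup F_{j-1})$ is now anchored. By (I3),
$|F_j|\le2400C$, so
\[|\cZ^*|\le6+(2d+5)|F_j|=O(dC).\]

\emph{Step 2: create a part.} Apply Lemma~\ref{step} to $U$ and $\cZ^*$ with
\[q:=\lceil2C\rceil,\qquad\omega:=\sum_{i=1}^{j-1}C^{i-1}\mathbf 1_{F_i}.\]
The resulting set $S$ has $O((dC+g)\kappa)$ vertices in each layer, as required.
Make $S$ a part and join it in $H$ to $\mathcal K$. By (I1), every earlier part with
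a neighbour in $S$ belongs to $\mathcal K$. By (I2), the treewidth of $H$ stays at
most $t$.

\smallskip
\emph{Step 3: update the records.} Components other than $U$ are unaffected. Let
$U'$ be a component of $G[U\setminus S]$, and put
$N:=N_G(U')\subseteq N_G(U)\cup S$. Take $X$ and $B$ from Lemma~\ref{step}. Let
$\cZ'$ consist of the at most two members of $\cZ^*$ that meet $N$, with their
owners, and the at most four anchors from Lemma~\ref{step}(b), with owner $S$. Set
\[S_1':=S,\quad F_1':=S\cap X^+,\qquad
S_{i+1}':=S_i,\quad F_{i+1}':=F_i\cap N\quad(1\le i<j).\]
Then (I1) holds by Step~1 and Lemma~\ref{step}(b). The parts in the new record are
among $S,S_1,\dots,S_{j-1}$ and the owners of two old anchors. So there are at most
$j+2=t$ of them, all in the clique $\mathcal K\cup\{S\}$. This gives (I2).

By (R3), $F_1'$ meets at most $48$ layers and $|F_1'|\le12\kappa\le12C^j$. This
proves (I3) when $j=1$. Suppose that $j>1$. By hypothesis, each short path contains
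at most two vertices of $G$, and so each vertical path contains at most two
vertices of each layer. Thus
\[|B\cap F_i|\le12\cdot2\cdot48+12\cdot2=1176\]
for each $i$. Since $C\ge2$, it follows that $\omega(B)\le1176C^{j-1}$. By
Lemma~\ref{step}(c),
\[\sum_{i=1}^jC^{i-1}|F_i'|=|F_1'|+C\,\omega(N)
\le12C^j+C\Bigl(\frac{W}{2C}+1176C^{j-1}\Bigr)\le W.\]
This proves (I3). Each new part is non-empty, so the process ends with the desired
partition.
\end{proof}

The case $t=3$ proves Theorem~\ref{shortcut}(b).

\subsection{$(g,k)$-Planar Graphs}

\begin{proof}[Proof of Theorems~\ref{three}, \ref{row} and~\ref{tradeoff}]
Take a $(g,k)$-planar drawing of $G$, in which we may assume that no edge crosses
itself. Put a new vertex at each crossing, discard duplicate edges, and add edges to
make the embedded graph connected. Then subdivide each edge $k$ times for each of
its ends that lies in $V(G)$. The resulting graph $G_0$ has Euler genus at most $g$,
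and $G$ is routed in $G_0$ by a $(3k+1,2)$-shortcut system.

Distinct vertices of $G$ are at distance at least $2k+1$ in $G_0$, so a path with at
most $3k+1$ vertices contains at most two of them. Lemmas~\ref{rowlemma}
and~\ref{main} therefore apply with $d=2$ and $\kappa=5(3k+1)$. They give
Theorems~\ref{row} and~\ref{tradeoff}. Theorem~\ref{three} is the case $t=3$ of
Theorem~\ref{tradeoff}.
\end{proof}

\section{A Lower Bound}\label{lowersec}

This section proves Theorem~\ref{lower}. We construct a graph, laid out along a
line, in which every partition with small parts and small treewidth has many parts
that interleave. These parts then yield a large complete minor.

\subsection{The Construction}

Fix integers $t\ge3$ and $c\ge2$. Define the constants
\[r:=(t-1)c+1,\qquad\gamma_p:=2^{-r}(20t)^{-p}\quad(2\le p\le t),\qquad
\eta:=\gamma_t/10.\]
Let $b$ be an integer that is sufficiently large in terms of $t$ and $c$, and put
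\[n:=b^r,\qquad M:=nb^{c-1},\qquad m:=\lceil12n/\eta^2\rceil.\]

Take an ordered complete $b$-ary tree of height $2r$. We call its vertices
\emph{nodes}, and count each node among its own descendants. For $c\le h\le r$ and
a node $v$ of depth at most $2r-h$, the \emph{window} $W(v,h)$ is the set of $b^h$
descendants of $v$ lying $h$ levels below $v$.

For each window $W$, fix a list of $m$ pairs from $W\times W$, with repetitions
allowed, such that
\begin{equation}\label{expand}
\text{at least $n$ pairs lie in $X\times X'$ whenever $X,X'\subseteq W$ and
$|X|,|X'|\ge\eta|W|$.}
\end{equation}
To see that such a list exists, choose the pairs independently and uniformly at
random. For given $X$ and $X'$ the expected count is at least $12n$, so by the
Chernoff bound the failure probability is at most $e^{-3n/2}$. There are at most
$4^n$ choices of $X$ and $X'$, and $4e^{-3/2}<1$.

Define a graph $J$ as follows. For each window $W$ and each entry $(x,x')$ of its
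list, create two new vertices, called \emph{ports}, and join them by an edge, called
a \emph{chord of $W$}. Place one port at a leaf descending from $x$ and the other at
a leaf descending from $x'$. A port is \emph{under} every ancestor of its leaf.
Enumerate all ports as $y_1,y_2,\dots$, respecting the left-to-right order of the
leaves. Finally, for each $a\in\{1,\dots,n\}$, add a path $z_{1,a},z_{2,a},\dots$
and all the edges $y_iz_{i,a}$.

The ports under a node $x$ are consecutive. If there are any, the corresponding
vertices $z_{i,a}$ form $n$ disjoint paths, the \emph{rows of $x$}. Every port under
$x$ has a neighbour on every row of $x$. Distinct nodes of equal depth have disjoint
rows.

\begin{lem}\label{drawing}
There is a constant $\lambda=\lambda(t,c)$ such that $J$ can be drawn with its
vertices on a line, its edges above the line, and at most $\lambda n$ crossings on
each edge.
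\end{lem}

\begin{proof}
Use the vertex order $y_1,z_{1,1},\dots,z_{1,n},y_2,z_{2,1},\dots$, and draw the
edges as semicircles in general position. Consider a vertex $y_i$ or $z_{i,a}$. At
most $2n$ edges other than chords pass over it. A chord of $W(v,h)$ passes over it
only if $y_i$ is under $v$, so at most $(2r+1)rm$ chords do. Every edge that crosses
an edge $e$ passes over an end of $e$. So $e$ has at most $4n+2(2r+1)rm$ crossings.
\end{proof}

\subsection{Forcing a Complete Minor}

\begin{lem}\label{obstruction}
If $J$ has an $H$-partition in which every part has at most $M$ vertices, then
$\tw(H)\ge t$.
\end{lem}

\begin{proof}
Suppose that $H$ has a tree-decomposition with bags of size at most $t$. It induces
a tree-decomposition of $J$ in which each bag is a union of at most $t$ parts. Say
that a part \emph{occupies} a node $x$ if it contains a port under $x$.

\begin{clm}\label{newpart}
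Let $W$ be a window, and let $X\subseteq W$ with $|X|\ge\gamma_t|W|$. Let $\cA$ be
a set of parts such that fewer than $n$ chords of $W$ have an end in $\bigcup\cA$.
Then some part outside $\cA$ occupies at least $|X|/(10t)$ nodes of $X$.
\end{clm}

\begin{proof}
Note that $|X|/10\ge\eta|W|\ge\eta b^c$. Call a port \emph{free} if it is not in
$\bigcup\cA$. Let $X_0$ be the set of nodes of $X$ with no free port under them.
Applying \eqref{expand} to $X_0\times X_0$ shows that $|X_0|<|X|/10$.

Choose one free port under each node of $X\setminus X_0$. By the standard separator
property of tree-decompositions, there is a bag $\beta$ such that each component of
$J-\beta$ contains at most $|X|/2$ chosen ports. Let $X_1$ be the set of nodes of
$X\setminus X_0$ all of whose rows meet $\beta$. Since $b$ is large,
\[|X_1|\le tM/n=tb^{c-1}\le|X|/10.\]
Let $X_2$ be the set of nodes $x\in X$ such that $\beta$ contains a free port under
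$x$. If $|X_2|\ge|X|/10$, then one of the at most $t$ parts forming $\beta$ is as
required. So suppose that $|X_2|<|X|/10$.

More than $7|X|/10$ nodes lie in $X\setminus(X_0\cup X_1\cup X_2)$. Each of them has
a row avoiding $\beta$, so all the free ports under it lie in one component of
$J-\beta$. Group these nodes according to that component. Each group has size at
most $|X|/2$. Add groups to a set $X'$ until $|X'|\ge|X|/10$. Then $|X'|<6|X|/10$, so
the union $X''$ of the other groups also has size at least $|X|/10$.

By \eqref{expand}, at least $n$ chords of $W$ join a port under a node of $X'$ to a
port under a node of $X''$. One of these chords has both ends free. It joins two
components of $J-\beta$, a contradiction.
\end{proof}

\begin{clm}\label{interleave}
For each $p\in\{2,\dots,t\}$ there are distinct parts $A_1,\dots,A_p$ and a window
$W=W(v,(t+1-p)c)$ such that at least $\gamma_p|W|$ nodes of $W$ are occupied by all
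of $A_1,\dots,A_p$.
\end{clm}

\begin{proof}
We begin with $p=2$. Apply Claim~\ref{newpart} with $\cA=\emptyset$ to the set of
all nodes of depth $r$, obtaining a part $A_1$. Let $\delta_i$ be the proportion of
nodes of depth $i$ that $A_1$ occupies. Then $\delta_r\ge1/(10t)$, whereas
$\delta_{2r}\le M/b^{2r}\le1/b$. Since $b$ is large, there is a least
$i\in\{r,\dots,2r-1\}$ with $\delta_{i+1}\le\delta_i/2$. By minimality,
\[\delta_i-\delta_{i+1}\ge\delta_i/2\ge2^{-r}/(10t).\]
The left side is the proportion of nodes $x$ of depth $i+1$ such that $A_1$ occupies
the parent of $x$ but not $x$. So, for some $v$ of depth $i+1-r$, the set $X$ of such
nodes in $W(v,r)$ has size at least $2^{-r}b^r/(10t)$. Claim~\ref{newpart} with
$\cA=\emptyset$ gives a part $A_2$ that occupies at least $\gamma_2b^r$ nodes of $X$.
By the definition of $X$, we have $A_2\ne A_1$. The parents of these nodes are at
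least $\gamma_2b^{r-1}$ nodes of $W(v,r-1)$, each occupied by both parts. As
$r-1=(t-1)c$, this settles the case $p=2$.

Now assume the claim for some $p<t$, and put $\cA:=\{A_1,\dots,A_p\}$. Call a node
\emph{good} if every part in $\cA$ occupies it. The window $W$ is a disjoint union
of $b^c$ windows of the form $W(v',(t-p)c)$. In at least $\gamma_pb^c/2$ of them, the
proportion of good nodes is at least $\gamma_p/2$. The chords of $J$ form a matching,
so at most $tM$ of them have an end in $\bigcup\cA$. Hence one of these windows, say
$W'$, has at most
\[\frac{2tM}{\gamma_pb^c}=\frac{2tn}{\gamma_pb}<n\]
such chords. Apply Claim~\ref{newpart} to the good nodes of $W'$. This gives a part
$A_{p+1}\notin\cA$ that occupies at least $\gamma_p|W'|/(20t)=\gamma_{p+1}|W'|$ of
them.
\end{proof}

Take $p=t$ in Claim~\ref{interleave}. The rows of the nodes obtained there form at
least $\gamma_tb^cn>tM$ disjoint paths, each with a neighbour in every one of
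$A_1,\dots,A_t$. In particular, any $t$ parts are all avoided by one of these paths.

Suppose that no bag of the tree-decomposition of $H$ contains both $A_i$ and $A_j$.
Take an edge of the decomposition tree that separates the bags containing $A_i$ from
those containing $A_j$. The intersection of its two bags is a set of at most $t$
other parts that separates $A_i$ from $A_j$ in $H$. One of our paths avoids these
parts, which is impossible. So we may add all the edges $A_iA_j$ to $H$ and keep the
same tree-decomposition.

Finally, one of our paths avoids $A_1\cup\dots\cup A_t$. The parts that it meets
induce a connected subgraph of $H$ adjacent to every $A_i$. This gives a $K_{t+1}$
minor in a graph of treewidth at most $t-1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
We add a dominant vertex, as in the lower bound of \cite{DJMMUW}. Draw $M$ copies of
$J$ side by side using Lemma~\ref{drawing}, and join all their vertices to a new
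vertex $\alpha$ below the line. The new edges are uncrossed, so the resulting graph
$G$ has at most $\lambda b^r$ crossings per edge.

Suppose that $G$ has an $H$-partition of layered width at most $M/3$ with
$\tw(H)\le t$. Every layering of $G$ has at most three non-empty layers, so each part
has at most $M$ vertices. The part containing $\alpha$ therefore misses some copy of
$J$. It is adjacent in $H$ to all the parts that meet this copy, so those parts
induce a graph of treewidth at most $t-1$. This contradicts
Lemma~\ref{obstruction}.

Given large $k$, take $b:=\lfloor(k/\lambda)^{1/r}\rfloor$. Then $G$ is $k$-planar,
so
\[\ell_t(k)>b^{r+c-1}/3\ge\mu\,k^{1+(c-1)/r}\]
for some $\mu=\mu(t,c)>0$. The theorem follows, since $(c-1)/r\to1/(t-1)$ as
$c\to\infty$.
\end{proof}

\noindent\textbf{Open Problem:} Our bounds give
$k^{3/2-o(1)}\le\ell_3(k)\le O(k^2)$. What is the correct exponent? Also, can $H$ in
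Theorem~\ref{three} be made planar, with $\ell$ any function of $g$ and $k$?

\section{Applications}\label{apps}

\subsection{Graphs Derived from Shortcut Systems}

A \emph{$(g,\delta)$-string graph} is the intersection graph of curves on a surface of
Euler genus at most $g$, where each curve has at most $\delta$ intersection points
and no point is on three curves. The $k$-th power of a graph joins all pairs of
vertices at distance at most $k$. The following facts are proved in
\cite[Section~3]{DMW}.
\begin{itemize}
\item Every $(g,\delta)$-string graph is contained in $G_0^{\cS}$ for some $G_0$ of
Euler genus at most $g$ and some $(\delta+1,\delta+1)$-shortcut system $\cS$.
\item The $k$-th power of a graph $G_0$ of maximum degree $\Delta$ equals $G_0^{\cS}$
for some $(k,2k\Delta^k)$-shortcut system $\cS$.
\item The $k$-nearest-neighbour graph of a point set in the plane is
$O(k^2)$-planar.
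\end{itemize}
Theorems~\ref{three} and~\ref{shortcut}(b) now give treewidth $3$ in each case.

\begin{cor}
Each of the following is contained in $H\boxtimes P\boxtimes K_\ell$ with
$\tw(H)\le3$:
\begin{itemize}
\item every $(g,\delta)$-string graph, with $\ell=O(\delta^5+g\delta^2)$;
\item the $k$-th power of every graph of Euler genus $g$ and maximum degree $\Delta$,
with $\ell=O(k^5\Delta^{3k}+gk^2\Delta^k)$;
\item every $k$-nearest-neighbour graph in the plane, with $\ell=O(k^4)$.
\end{itemize}
\end{cor}

\subsection{Queue Layouts and Colourings}

See \cite[Section~5]{DMW} for the definitions of the parameters below. If $G$ is
contained in $H\boxtimes P\boxtimes K_\ell$ with $\tw(H)\le t$, then $G$ has
queue-number at most $3\ell\,2^t$ \cite{DJMMUW}, non-repetitive chromatic number at
most $\ell\,4^{t+1}$ \cite{DEJWW}, and $p$-centered chromatic number at most
$\ell(p+1)\binom{p+t}{t}$ \cite{DFMS,PS}. Theorem~\ref{three} gives the following.

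\begin{cor}
Every $(g,k)$-planar graph has queue-number $O(k^2+gk)$, non-repetitive chromatic
number $O(k^2+gk)$, and $p$-centered chromatic number $O((k^2+gk)p^4)$.
\end{cor}

To our knowledge, all earlier bounds on the first two parameters that are independent
of the number of vertices were at least exponential in $k$. For the third, the
exponent of $p$ obtained for $k$-planar graphs was $\binom{k+4}{3}$ in \cite{DMW} and
$15\,288\,900$ in \cite{DHSW}.

\end{document}
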